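\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\d{\,\mathrm d}
\def\cT{\mathcal T}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cG{\mathcal G}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\cC{\mathcal C}
\def\cR{\mathcal R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Regularity for a non-local tumor growth model]
{Global regularity and strict separation for a non-local tumor growth model
with logarithmic potential, chemotaxis, and active transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

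\begin{abstract}
We study the non-local Cahn--Hilliard model for tumor growth of Scarpa and Signori on the
three-dimensional torus, with constant mobility and logarithmic potential, when both relaxation
parameters are zero. In the presence of chemotaxis ($\chi>0$) and active transport ($\eta>0$), this is a
fully coupled cross-diffusion system with unbounded diffusivity. Let $C_0$ be the minimal diffusivity
of the phase variable. We prove that, if $\chi\eta\le\varkappa_*C_0^{1/40}$, initial data of any size
give rise to global solutions which are smooth and strictly separated from the pure phases at positive
times. For separated data these are the only weak solutions. The constant $\varkappa_*$ does not depend on
the data, and any $\chi$ and $\eta$ are admissible once the adhesion kernel has large enough mass.
The main tool is a weighted estimate at a maximum point, which replaces the missing maximum principle
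and also yields a Liouville theorem for the system.
\end{abstract}

\maketitle

\section{Introduction}

A solid tumor becomes dangerous when it invades the surrounding tissue, and much of the mathematical
work on cancer aims at describing this process. Diffuse-interface models use a phase variable $\ph$,
equal to $1$ in the tumor and to $-1$ in the healthy tissue, together with the concentration $\sigma$
of a nutrient. Garcke, Lam, Sitka, and Styles \cite{GLSS} derived such a model in which cells move towards the
nutrient (chemotaxis) and the nutrient is drawn towards the cells (active transport).
To describe adhesion at a finite distance, Scarpa and Signori \cite{SS} replaced the gradient energy
by the non-local energy of Giacomin and Lebowitz \cite{GL},
\[
 \frac14\int_{\Omega\times\Omega}J(x-y)|\ph(x)-\ph(y)|^2\d x\d y+\int_\Omega F(\ph)\,.
\]
The thermodynamically relevant choice of $F$ is the logarithmic potential
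\begin{equation}\label{Flog}
 F(r)=\frac\theta2\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]-\frac{\theta_0}2r^2,\qquad r\in(-1,1)\,.
\end{equation}
The resulting system, posed in $\Omega\times(0,\infty)$, reads
\begin{align}
 &\partial_t\ph-\Delta\mu=(\lambda_P\sigma-\lambda_A)h(\ph)\,,\label{eq1}\\
 &\mu=a_J\ph-J*\ph+F'(\ph)-\chi\sigma\,,\label{eq2}\\
 &\partial_t\sigma-\Delta\sigma+\lambda_B(\sigma-\sigma_S)+\lambda_C\sigma h(\ph)=-\eta\Delta\ph\,,\label{eq3}\\
 &\ph(0)=\ph_0\,,\qquad\sigma(0)=\sigma_0\,.\label{eq4}
\end{align}
Here $\mu$ is the chemical potential and $a_J=J*1$. The constants $\lambda_P,\lambda_A,\lambda_B,\lambda_C$
are the rates of proliferation, apoptosis, nutrient supply, and consumption, and $\sigma_S$ is a given
nutrient level. The coefficients $\chi$ and $\eta$ measure chemotaxis and active transport.
With $C_0:=a_J+\min F''$, the system is parabolic at all states exactly when $\chi\eta<C_0$.

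In \cite{SS} the system is relaxed by adding $\eps\partial_t\mu$ to the left-hand side of \eqref{eq1} and
$\tau\partial_t\ph$ to the right-hand side of \eqref{eq2}. For $\eps,\tau>0$ the authors obtain strong
solutions and the \emph{separation property}: $\ph$ stays at a positive distance from $\pm1$.
They reach the original model $\eps=\tau=0$ only at the level of weak solutions, for $\eta=0$, and for
potentials that are finite on $\R$. This leaves open whether the model itself has global smooth and separated solutions when the
logarithmic potential, chemotaxis, and active transport are all present.

The related literature does not answer this question. For a similar model with cross-diffusion, weak solutions are
constructed in \cite{FLR}, and regular solutions of a viscous version in \cite{Fo1}. Without viscosity
and for regular potentials, Fornoni \cite{Fo2} obtains local regular solutions, which he extends globally
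only when the cross-diffusion vanishes. Grasselli, Melzi, and Signori \cite{GMS} treat a singular
single-well potential with $\eta=0$, and prove separation in the viscous case. For the single non-local
Cahn--Hilliard equation, separation was proved in two dimensions by Gal, Giorgini, and Grasselli
\cite{GGG} and in three dimensions by Poiatti \cite{Po}; see also \cite{Gi}. The three-dimensional proofs use a scalar
De Giorgi iteration. For strongly coupled parabolic systems one has in general only partial regularity
\cite{GS,BRZ}, and singularities may form \cite{SJ}. Global smooth solutions are known for small data
\cite{DM} and for small perturbations of non-degenerate diagonal systems \cite{ARSW}.

We give a positive answer on the three-dimensional torus, for data of any size, under a condition
which involves only the coefficients: $\chi\eta\le\varkappa_*C_0^{1/4 0}$. Since $C_0=a_J+\theta-\theta_0$,
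every pair $(\chi,\eta)$ is covered when $a_J$ is large. This is the case for the concentrated
kernels that approximate the local model. We do not reach the whole parabolic range $\chi\eta<C_0$,
and we do not treat domains with boundary.

Let us describe the difficulties. Put $\beta(r)=a_Jr+F'(r)$ and $k=\chi\eta$. Up to lower-order terms the system is
\begin{equation}\label{principal}
 \partial_t\ph=\Delta(\beta(\ph)-s)\,,\qquad \partial_ts=\Delta(s-k\ph)\,.
\end{equation}
The bound $|\ph|<1$ only gives a bound on the mean oscillation of $s$, however small $k$ is. Thus $s$ could drift by an
amount of order $k$ at each dyadic scale and push $\ph$ to $\pm1$. Since $\beta'$ is unbounded, no uniform
oscillation decay is available to absorb this drift. We exclude it by examining a maximum point of
$\beta(\ph)/\Lambda-s$, for $\Lambda=2,3$. There are three cases.

\smallskip\noindent{\bf Near the tumor phase.} Here a Riemann invariant of \eqref{principal} is a subsolution, as in the theory of
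invariant regions \cite{CCS}, and the maximum principle applies. The sign needed for this argument is lost for $\ph<0$.

\smallskip\noindent{\bf Cells slower than the nutrient.} Eliminating $s$ gives
$\partial_t\ph=\Delta\beta(\ph)+k\,\Delta^2G*\ph$, where $G$ is the heat kernel. The kernel $\Delta^2G$ is
positive outside a paraboloid. At a maximum point its tail therefore has a favorable sign, as for integro-differential
operators with positive kernels \cite{Si}. The part inside the paraboloid is absorbed by a
Moser-type inequality \cite{Mo} with a singular Gaussian weight.

\smallskip\noindent{\bf Cells faster than the nutrient.} This case includes points arbitrarily close to the healthy phase.
The two equations now have different time scales, and comparing them costs a power of $D=\beta'(\ph)$.
We build weights for which the loss is $D^{39/20}$, while the coupling gains $D^{-2}$.

\smallskip
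The same estimate gives a Liouville theorem, from which smoothness follows by blow-up, in the spirit of \cite{GN}.

The paper is organized as follows. Section~\ref{sec:main} contains the assumptions and the results.
Section~\ref{sec:heat} collects weighted estimates for the heat equation, and Section~\ref{sec:max}
proves the estimate at a maximum point. Separation and regularity of smooth solutions are established
in Sections~\ref{sec:sep} and~\ref{sec:reg}, and Section~\ref{sec:ex} deals with existence and uniqueness.

\section{Setting, assumptions, and main results}\label{sec:main}

Throughout, $\Omega=\R^3/\mathbb Z^3$, $H=L^2(\Omega)$, and $V=H^1(\Omega)$. We write $v_\Omega$ for the mean of $v$,
set $\cR=I-\Delta$, and put $\norm v_*^2=\av{v,\cR^{-1}v}$ for $v\in V^*$. Functions on $\Omega$ are identified with periodic
functions on $\R^3$. The relaxation parameters will not appear again, so the letters $\eps$ and $\tau$ are free.
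We make the following assumptions.

\begin{description}
\item[A1] $\lambda_P,\lambda_A,\lambda_B,\lambda_C\ge0$ and $\chi,\eta>0$.
\item[A2] $h\in C^\infty([-1,1])$ with $h(\pm1)=0$, and $\sigma_S\in C^\infty(\Omega\times[0,\infty))$ is bounded.
\item[A3] $J\in W^{1,1}(\Omega)$ is even, $\Delta J$ is a finite measure, and $a_J=\int_\Omega J$.
\item[A4] $F$ is given by \eqref{Flog} with $\theta>0$, and $C_0:=a_J+\theta-\theta_0\ge c_0$ for a fixed $c_0>0$.
\end{description}

Assumption {\bf A3} includes $W^{2,1}$ kernels and the periodic Newtonian and Bessel kernels. A restriction
such as $h(\pm1)=0$ cannot be avoided: if $h(1)>0$, spatially constant solutions can reach $\ph=1$ in finite time.

A \emph{weak solution} on $[0,T]$ is a triple with $\ph,\sigma\in H^1(0,T;V^*)\cap L^2(0,T;V)$,
$\mu\in L^2(0,T;V)$, and $|\ph|<1$ a.e., which satisfies \eqref{eq1} and \eqref{eq3} in $V^*$, and \eqref{eq2} and \eqref{eq4} a.e.

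There is a constant $\varkappa_*>0$, depending only on $\theta$ and $c_0$, for which the next three theorems hold under the condition
\begin{equation}\label{small}
 \varkappa:=\chi\eta\,C_0^{-1/40}\le\varkappa_*\,.
\end{equation}

\begin{thm}[Global smooth solutions and uniqueness]\label{thm1}
Assume {\bf A1}--{\bf A4} and \eqref{small}. Let $\ph_0,\sigma_0\in L^\infty(\Omega)$ with $\norm{\ph_0}_\infty<1$.
Then \eqref{eq1}--\eqref{eq4} has a unique global weak solution. It belongs to $C^\infty(\Omega\times(0,\infty))$, and
\[
 \norm{F'(\ph(t))}_\infty+\norm{\sigma(t)}_\infty\le Ke^{Kt}\big(1+\norm{F'(\ph_0)}_\infty+\norm{\sigma_0}_\infty\big)
 \qquad\forall\,t\ge0\,,
\]
with $K$ independent of the initial data.
\end{thm}

The second result allows the initial tumor to contain regions of pure phase.

\begin{thm}[Instantaneous separation]\label{thm2}
Assume {\bf A1}--{\bf A4} and \eqref{small}. Let $\ph_0$ be measurable with $|\ph_0|\le1$ and $|(\ph_0)_\Omega|<1$, and let $\sigma_0\in H$.
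Then there is a global weak solution which belongs to $C^\infty(\Omega\times(0,\infty))$ and satisfies
\[
 \sup_{\Omega\times[t_0,T]}|\ph|\le r^*<1\qquad\text{for all }0<t_0<T\,.
\]
The number $r^*$ depends on $t_0$ and $T$, and on the initial data only through $(\ph_0)_\Omega$ and $\norm{\sigma_0}_H$.
\end{thm}

To state the last result, and for use in all the proofs, we set
\[
 k:=\chi\eta\,,\qquad\beta(r):=a_Jr+F'(r)\,,\qquad z:=\beta(\ph)\,,\qquad s:=\chi\sigma+J*\ph\,.
\]
Then $\beta$ is odd, $\beta'(r)=C_0+\theta r^2/(1-r^2)$, and $\mu=z-s$. The system becomes
\begin{equation}\label{sys}
 \partial_t\ph=\Delta(z-s)+f_1\,,\qquad\partial_ts=\Delta(s-k\ph)+f_2\,,
\end{equation}
where $f_1=(\lambda_P\sigma-\lambda_A)h(\ph)$ and
$f_2=\Delta J*(\mu-\ph)+J*f_1-\chi\lambda_B(\sigma-\sigma_S)-\chi\lambda_C\sigma h(\ph)$. By {\bf A2}--{\bf A3},
\begin{equation}\label{lot}
\begin{gathered}
 |f_1|\le K(1+|s|)(1-\ph^2)\,,\\
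 \norm{f_2}_\infty\le K(1+\norm z_\infty+\norm s_\infty)\,,\qquad
 \norm{f_2}_H\le K(1+\norm s_H+\norm{\nabla\mu}_H)\,.
\end{gathered}
\end{equation}

\begin{thm}[Liouville property]\label{thm3}
Assume {\bf A4}, $k>0$, and \eqref{small}. Let $(\ph,s)$ be a smooth solution of \eqref{principal} in
$\R^3\times(-\infty,0]$ which is bounded together with its derivatives and satisfies $\sup|\ph|<1$. Then $(\ph,s)$ is constant.
\end{thm}

\begin{remark}
The results hold on the two-dimensional torus as well, by considering functions independent of $x_3$.
The exponent $1/40$ has not been optimized.
\end{remark}

We denote by $c$ and $C$ positive constants depending only on $\theta$ and $c_0$, and write $\simeq$ for equivalence up to
such constants. Constants denoted by $K$ may depend on all the structural data. Note that $k/C_0\le C\varkappa$, so we may assume $k<C_0$.
Finally, we define $0<q_1<q_2<1$ by
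\[
 \theta q_1^2/(1-q_1^2)=3\,,\qquad q_2=(1+q_1)/2\,.
\]

\section{Weighted estimates for the heat equation}\label{sec:heat}

In this section and the next one, $\tau=-t$ and
\[
 Q=\R^3\times(-1,0)\,,\qquad Q'=\R^3\times(-\tfrac12,0)\,,\qquad\alpha=\tfrac1{10}\,.
\]
We write $G_v(x)=(4\pi v)^{-3/2}e^{-|x|^2/4v}$ and $\av f_v=\int_{\R^3}f(x,-\tau)G_v(x)\d x$.
We often use that $G_v\le(v'/v)^{3/2}G_{v'}$ for $v\le v'$, and that polynomial factors in $|x|^2/v$ can be absorbed
by multiplying $v$ by a fixed number larger than $1$. We fix two parameters
\begin{equation}\label{nudelta}
 \nu\in[0.999,1]\,,\qquad\delta\ge c_0/2\quad\text{with}\quad|\delta-1|\ge0.01\,,
\end{equation}
and set $y=x/\sqrt{\delta\tau}$. The constants below do not depend on $\nu$ and $\delta$.

\subsection{Hermite expansion}
The first lemma is a maximal regularity estimate in Gaussian spaces.

\begin{lem}\label{lem:H}
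Let $0\le\tau_1<1$, and let $v=v_0+\nu\tau$ be positive for $\tau>\tau_1$. Let $W$ be continuous on $\overline Q$ and solve
\[
 \partial_tW=\nu\Delta W+\Delta F_2+\operatorname{div}F_1+F_0\,,
\]
where all functions have polynomial growth. Suppose that $W(\cdot,-1)$ is a polynomial of degree less than $j_0$, and let $\Pi$ be the
orthogonal projection of $L^2(G_v)$ onto such polynomials. Then
\[
 \int_{\tau_1}^1\varpi\,\av{(W-\Pi W)^2}_v\d\tau\le C\int_{\tau_1}^1\varpi\,\av{F_2^2+v|F_1|^2+v^2F_0^2}_v\d\tau
\]
in each of the following cases:
\[
 \text{\rm(a) }j_0=1,\ \varpi=v^{-1-\alpha};\qquad
 \text{\rm(b) }j_0=1,\ v_0\ge0,\ \varpi=v^{-9/20}\tau^{-9/10};\qquad
 \text{\rm(c) }j_0=7,\ \varpi=v^{-4}.
\]
\end{lem}

\begin{proof}
For a multi-index $\mathbf n$ of length $j$, let $e_{\mathbf n}=(\mathbf n!)^{-1/2}(2v)^{j/2}(-\partial)^{\mathbf n}G_v$.
The Hermite polynomials $e_{\mathbf n}/G_v$ form an orthonormal basis of $L^2(G_v)$, and
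\[
 \partial_ve_{\mathbf n}=\Delta e_{\mathbf n}+\frac j{2v}e_{\mathbf n}\,,\qquad
 \partial_ie_{\mathbf n}=-\Big(\frac{n_i+1}{2v}\Big)^{1/2}e_{\mathbf n+\mathbf e_i}\,.
\]
Hence, for $j\ge j_0$, the coefficient $W_{\mathbf n}(\tau)=\int We_{\mathbf n}$ vanishes at $\tau=1$ and satisfies
\[
 \Big|W_{\mathbf n}'-\frac{\nu j}{2v}W_{\mathbf n}\Big|\le\frac jv\rho_{\mathbf n}\,,\qquad\text{where}\quad
 \sum_{\mathbf n}\rho_{\mathbf n}^2\le C\av{F_2^2+v|F_1|^2+v^2F_0^2}_v\,.
\]
Writing $v'=v_0+\nu\tau'$, we obtain
\[
 |W_{\mathbf n}(\tau)|\le\int_\tau^1\pi_j(\tau,\tau')\rho_{\mathbf n}(\tau')\d\tau',\qquad
 \pi_j(\tau,\tau'):=\frac j{v'}\Big(\frac v{v'}\Big)^{j/2}.
\]
By the Cauchy--Schwarz inequality and Fubini's theorem, it suffices to check that
\begin{equation}\label{schur}
 \int_\tau^1\pi_j\d\tau'\le C\,,\qquad\int_{\tau_1}^{\tau'}\varpi(\tau)\pi_j\d\tau\le C\varpi(\tau')\qquad\forall\,j\ge j_0\,.
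\end{equation}
The first bound, and the second one in cases (a) and (c), follow by direct integration.
In case (b), we have $\varpi(\tau)\le C\varpi(\tau')$ for $\tau\ge\tau'/2$, and $\int_0^{\tau'}\pi_j\d\tau\le C$. For $\tau<\tau'/2$ we have
$(v/v')^{j/2-9/20}\le e^{-cj\tau'/v'}$. This range therefore contributes at most
$C\varpi(\tau')(j\tau'/v')e^{-cj\tau'/v'}\le C\varpi(\tau')$.
\end{proof}

\subsection{The weights}
For a bounded Lipschitz function $f$ on $\overline Q$ with $f(0,0)=0$, let
\[
 \cT f:=W-W(0,0)\,,\qquad W(t):=\int_{-1}^te^{\nu(t-t')\Delta}\Delta f(t')\d t'.
\]
We introduce the weight
\[
 \omega:=\tau^{-1-\alpha}\Big(G_{\nu\tau}+\int_\nu^{\max\{\nu,\delta\}}m(r)G_{r\tau}\d r\Big),\qquad
 m(r):=(r-\nu)^{-3/4}r^{-9/20}.
\]
Note that $m(r)\ge r^{-6/5}$ and $\int_\nu^\infty m(r)r^\alpha\d r\le C$. For $r>0$, with $v=r\tau_1+\nu(\tau-\tau_1)$, we also set
\[
 \cL_r:=\int_0^{\min\{\tau,1/2\}}\tau_1^{-\alpha}\Delta^2G_v\d\tau_1\,,\qquad
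 \cK_r:=\int_0^{\min\{\tau,1/2\}}\tau_1^{-\alpha}v^{-2}\Big(1+\frac{|x|^4}{v^2}\Big)G_v\d\tau_1\,.
\]

\begin{lem}\label{lem:W}
The following statements hold.
\begin{enumerate}
\item[(i)] $\int_Q(\cT f)^2\omega\le C\int_Qf^2\omega$.
\item[(ii)] $\int_{Q'}\tau^{-\alpha}\,\cT f\,\Delta G_{r\tau}=\int_Qf\cL_r$, and $|\cL_r|\le C\cK_r$.
\item[(iii)] If $\delta<1$, then $\omega\le C\cK_\delta$ and
\[
 \cL_\delta\ge c\cK_\delta-C\tau^{-5/2-\alpha}\mathbf 1_{\{|x|\le C\sqrt\tau\}}\,,\qquad
 \int_Q(\cT f)^2\cK_\delta\le C\int_Qf^2\cK_\delta\,.
\]
\item[(iv)] If $\delta>1$, then $\cK_r\le Cr^{-9/10}\omega$ for $2\le r\le\delta/4$, and
\[
 \cK_\delta\le C\delta^{-9/10}\omega+C\delta^{-2}\tau^{-1-\alpha}(1+|y|^2)G_{\delta\tau}\,.
\]
Moreover, $\tau^{-1-\alpha}G_{\delta\tau}\le C_R\,\delta^{1/5}\omega$ on $\{|y|\le R\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first term of $\omega$ is the weight (a) of Lemma~\ref{lem:H} with $v_0=0$. For the second term, put $v_0=(r-\nu)\tau$, so that $v=r\tau$ and
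\[
 \tau^{-1-\alpha}m(r)\d r\d\tau=v_0^{-3/4}\,v^{-9/20}\tau^{-9/10}\d v_0\d\tau\,.
\]
This term is thus a superposition of the weights (b), with $\tau_1=v_0/(\delta-\nu)$. Lemma~\ref{lem:H} therefore controls
$\cT f-\av{\cT f}_v$, and it remains to estimate the mean
\[
 \av{\cT f}_v=\int_\tau^1\!\!\int f\Delta G_{v'}\d x\d\tau'-\int_0^1\!\!\int f\Delta G_{\nu\tau'}\d x\d\tau'.
\]
For $\tau'<2v$ we estimate the two integrands separately. For $\tau'\ge2v$ we use
$|\Delta G_{v'}-\Delta G_{\nu\tau'}|\le Cv\,v'^{-2}(1+|x|^4/v'^2)G_{v'}$. This gives
\[
 |\av{\cT f}_v|\le C\int_\tau^1\pi_2(\tau,\tau')\av{f^2}_{v'}^{1/2}\d\tau'+CI(v)\,,\qquad
 I(v):=\int_0^{\min\{2v,1\}}\av{f^2}_{\nu\tau'}^{1/2}\frac{\d\tau'}{\tau'}\,.
\]
The first term is handled by \eqref{schur}. By Hardy's inequality,
$\int_0^1\tau^{-1-\alpha}I(r\tau)^2\d\tau\le Cr^\alpha\int_Qf^2\omega$, and $m(r)r^\alpha$ is integrable.

(ii) This follows from the definition of $\cT$, Fubini's theorem, and the formula
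\begin{equation}\label{bilap}
 \Delta^2G_v=v^{-2}\big(\tfrac1{16}|\xi|^4-\tfrac54|\xi|^2+\tfrac{15}4\big)G_v\,,\qquad\xi=x/\sqrt v\,.
\end{equation}

(iii) Here $\delta\tau\le v\le\nu\tau$, so the bound on $\cL_\delta$ follows from \eqref{bilap}. If $\tau_1\le\tau/(2+2|x|^2/\tau)$,
then $G_v\ge cG_{\nu\tau}$. Restricting the integral to these $\tau_1$ gives $\omega\le C\cK_\delta$.
Next, the function $W=|x|^2\cT f$ solves
\[
 \partial_tW=\nu\Delta W+\Delta(|x|^2f)-4\operatorname{div}(xq)+6q\,,\qquad q:=\nu\cT f+f\,,
\]
and $\av{(\Pi W)^2}_v\le Cv^2\av{(\cT f)^2}_v$. For each $\tau_1$, case (c) of Lemma~\ref{lem:H} yields
\[
 \int_{\tau_1}^1v^{-2}\av{|\xi|^4(\cT f)^2}_v\d\tau\le
 C\int_{\tau_1}^1v^{-2}\av{(1+|\xi|^4)f^2+(1+|\xi|^2)(\cT f)^2}_v\d\tau\,.
\]
We absorb the term with $|\xi|^2$ by Young's inequality, multiply by $\tau_1^{-\alpha}$, and integrate in $\tau_1$.
Since $\int_0^\tau\tau_1^{-\alpha}v^{-2}G_v\d\tau_1\le C\omega$, we conclude by (i).

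(iv) For $r_1\ge1.01$, the substitution $v=r\tau$ gives
\[
 \cK_{r_1}\le Cr_1^{\alpha-1}\int_\nu^{r_1}(r-\nu)^{-\alpha}r^{-2}A_r\d r\,,\qquad
 A_r:=\tau^{-1-\alpha}\Big(1+\frac{|x|^4}{r^2\tau^2}\Big)G_{r\tau}\,.
\]
Let $\bar r=(\nu+\delta)/2$, so that $(1+c)\bar r\le\delta$. For $r\le\bar r$, we have $A_r\le C\tau^{-1-\alpha}G_{r'\tau}$ for all
$r'\in[(1+c/2)r,(1+c)r]$. Averaging against $m$ gives $A_r\le Cr^{1/5}\omega$. For $r\in[\bar r,\delta]$ we have
$G_{r\tau}\le CG_{\delta\tau}e^{-|y|^2(\delta-r)/4\delta}$, whence
$\int_{\bar r}^\delta A_r\d r\le C\delta\tau^{-1-\alpha}(1+|y|^2)G_{\delta\tau}$. The bounds on $\cK_r$ and $\cK_\delta$ follow.
The last assertion holds because $G_{\delta\tau}\le C_RG_{r\tau}$ for $|y|\le R$ and $r\in[\bar r,\delta]$, and
$\int_{\bar r}^\delta m\ge c\delta^{-1/5}$.
\end{proof}

\section{Analysis of the system at a maximum point}\label{sec:max}

This section is devoted to the following estimate. It is essential that its constant does not degenerate
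as the value of $\ph$ at the maximum point approaches $-1$.

\begin{prop}\label{prop:key}
Assume {\bf A4}, $k>0$, and \eqref{small}, and let $\Lambda\in\{2,3\}$. Let $\ph,s$ be smooth on $\overline Q$ and bounded together with their
derivatives, with $\sup|\ph|<1$. Suppose that they solve \eqref{sys} for some bounded $f_1,f_2$, that $z/\Lambda-s$ attains its maximum over
$\overline Q$ at the origin, and that $\ph(0,0)\le q_2$. Denote the values at the origin by $\ph_*,z_*,s_*$, and let
\[
 \cM:=1+\sup|s-s_*|+\sup|f_1|+\sup|f_2|\,.
\]
Then, for a constant $K$ depending only on $\theta,c_0,C_0,k$,
\begin{equation}\label{key}
 \int_0^1\tau^{-1-\alpha}\big\langle(\ph-\ph_*)^2+(s-s_*)^2\big\rangle_{3\tau/4}\d\tau\le K\cM^2.
\end{equation}
\end{prop}

\subsection{Normalization}
Set $D=\beta'(\ph_*)\ge C_0$, $a=1/D$, and $L=D(1+\ph_*)$. Define
\[
 \Phi=\frac{\ph-\ph_*}L\,,\qquad Z=\frac{z-z_*}L\,,\qquad S=\frac{\Lambda(s-s_*)}L\,,\qquad
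 g(r)=\frac{\beta^{-1}(z_*+Lr)-\ph_*}L\,.
\]
Then $g(0)=0$, $g'(0)=a$, and
\begin{equation}\label{nsys}
 \partial_t\Phi=\Delta(Z-S/\Lambda)+\tilde f_1\,,\qquad\partial_tS=\Delta(S-k\Lambda\Phi)+\tilde f_2\,,\qquad
 \Phi=g(Z)\,,\qquad Z\le S\,,
\end{equation}
with $\tilde f_1=f_1/L$ and $\tilde f_2=\Lambda f_2/L$.

\begin{lem}\label{lem:g}
We have $c\le L\le CC_0$, and there is $\rho\in(0,1)$, depending only on $\theta$ and $c_0$, such that
\begin{gather}
 -a<g\le C\,,\qquad0<g'\le1/C_0\,,\qquad\textstyle\int_\R|g''|\le2/C_0\,,\label{g1}\\
 |g''|\le Ca\ \text{ on }[-2\rho,2\rho]\,,\qquad g'(r)\le Cae^{cr}\ \text{ for }r\le2\rho\,.\label{g2}
\end{gather}
\end{lem}

\begin{proof}
For $\ph\le(1+q_2)/2$ we have $\beta'(\ph)\simeq C_0+(1+\ph)^{-1}$ and $|\beta''(\ph)|\le C(1+\ph)^{-2}$. In particular,
$L\simeq C_0(1+\ph_*)+1$. Since $g'=1/\beta'$ increases and then decreases, \eqref{g1} follows.
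On the interval $|\ph-\ph_*|\le\frac14(1-q_2)(1+\ph_*)$ we have $\beta'\simeq D$. This interval therefore corresponds to a range of
$r$ containing $[-2\rho,2\rho]$, where $g'\simeq a$ and $|g''|=L|\beta''|/\beta'^3\le Ca/L$.

For $r\le0$ we have $g'\le Ca$. Put $q=(1+\ph)/(1+\ph_*)\le1$. Integrating $\beta'$ gives $L|r|\le C_1(L+\ln(1/q))$.
If $|r|\ge2C_1$, it follows that $g'(r)/a\le CD(1+\ph)=CLq\le CLe^{-L|r|/2C_1}\le Ce^{-c|r|}$.
\end{proof}

We now set
\[
 u:=g(S)-\Phi\ge0\,,\qquad E:=g(S)-aS\,,\qquad f:=k\Lambda(u-E)\,,\qquad\nu:=1-k\Lambda a\,,
\]
so that $S-k\Lambda\Phi=\nu S+f$. We choose $\delta\in\{0.95D,\,0.975D\}$ with $|\delta-1|\ge0.01$; at least one of the two values qualifies.
For small $\varkappa_*$, conditions \eqref{nudelta} hold. By \eqref{nsys},
\begin{equation}\label{split}
 S=\cT f+S^0,\qquad|S^0|\le K\cM\min\{1,|x|+\sqrt\tau\}\,.
\end{equation}
Indeed, $S^0$ vanishes at the origin and solves $\partial_tS^0=\nu\Delta S^0+\tilde f_2$, with initial value $S(\cdot,-1)$ up to a constant.

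\subsection{The test function}
Let $\zeta_0=\tau^{-\alpha}G_{\delta\tau}$ and
\[
 \zeta:=\zeta_0-\eps_0\tau^{-\alpha}\delta^{-7/4}\int_2^{\delta/4}r^{3/4}G_{r\tau}\d r\,,\qquad
 \Gamma:=\frac{1+|y|^2}{\delta\tau}\zeta_0+\tau^{-1-\alpha}\delta^{-7/4}\int_2^{\delta/4}r^{-1/4}G_{r\tau}\d r\,,
\]
where both integrals are omitted if $\delta<16$. The correction of $\zeta_0$ serves to gain weight
in the thin region $|x|^2\le\tau$, where the nutrient feels the phase variable.

\begin{lem}\label{lem:zeta}
If $\eps_0>0$ is small enough, then $\zeta_0/2\le\zeta\le\zeta_0$ and
\[
 a\partial_t\zeta+\Delta\zeta\ge c\Gamma\,,\qquad
 a|\partial_t\zeta|+|\Delta\zeta|+\frac{|\nabla\zeta|^2}\zeta\le C\Gamma\,,\qquad
 |\partial_t\zeta|+\Gamma\le C\frac{1+|y|^2}\tau\zeta_0\,.
\]
Moreover, $\omega\le CD^{7/4}\Gamma$ if $\delta>1$.
\end{lem}

\begin{proof}
Since $a\delta\in[0.95,0.975]$,
\[
 a\partial_t\zeta_0+\Delta\zeta_0=\frac{\zeta_0}{\delta\tau}\Big[\alpha a\delta+(1-a\delta)\Big(\frac{|y|^2}4-\frac32\Big)\Big]
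 \ge c\,\frac{1+|y|^2}{\delta\tau}\zeta_0\,.
\]
Let $\delta\ge16$ and $\zeta_1=\zeta_0-\zeta$. As $\int_2^{\delta/4}r^{3/4}G_{2r\tau}\d r\le C\delta^{7/4}G_{\delta\tau}$, we have
$\zeta_1+\tau|\partial_t\zeta_1|\le C\eps_0\zeta_0$. Using $\tau\Delta G_{r\tau}=\partial_rG_{r\tau}$ and integrating by parts,
\[
 -\Delta\zeta_1=\eps_0\tau^{-1-\alpha}\delta^{-7/4}\Big(2^{3/4}G_{2\tau}+\frac34\int_2^{\delta/4}r^{-1/4}G_{r\tau}\d r
 -(\delta/4)^{3/4}G_{\delta\tau/4}\Big).
\]
The negative term is at most $C\eps_0\zeta_0/(\delta\tau)$ in size, which proves the lower bound. The upper bounds follow from the
same formulas, together with the Cauchy--Schwarz inequality and $|\nabla G_v|^2/G_v\le CG_{2v}/v$ for the gradient term.

Finally, let $\delta>1$ and $\nu\le r\le\delta$. We claim that $\tau^{-1-\alpha}G_{r\tau}\le CD^{7/4}\Gamma$. If $r\ge\delta/16$ or $\delta<16$,
this follows from the first term of $\Gamma$. Otherwise, it follows from the second term, by comparing $G_{r\tau}$ with $G_{r'\tau}$ for
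$\max\{r,2\}\le r'\le2\max\{r,2\}$. It remains to integrate against $m$.
\end{proof}

\subsection{The entropy inequality}
Fix a smooth, odd, non-decreasing function $\Theta=\Theta(S)$ with $\Theta=S$ for $|S|\le\rho$, $|\Theta|\le\min\{|S|,2\rho\}$, and
$|\Theta'|+|\Theta''|\le C$. Set $w:=\Theta-Z$. Since $Z\le S$,
\begin{equation}\label{wneg}
 w<0\quad\text{implies}\quad S>\rho\ \text{ and }\ |w|\le S\,.
\end{equation}
For a small $\ell\in(0,1)$, define the $C^1$ function
\[
 p(w):=(1+w/\ell)^{-3}\ \text{ for }w\ge0\,,\qquad p(w):=1-3w/\ell\ \text{ for }w<0\,,
\]
and put
\[
 P:=\int_0^wp\,,\qquad\mathcal H:=\int_0^wg'(\Theta-r)p(r)\d r\,,\qquad
 \Xi:=g'(\Theta)+\int_0^wg'(\Theta-r)p'(r)\d r\,.
\]
As $\Phi=g(\Theta-w)$, an integration by parts in $r$ shows that $\partial_t\mathcal H=-p\,\partial_t\Phi+\Xi\,\Theta'\partial_tS$. Hence, by \eqref{nsys},
\begin{equation}\label{Ht}
 \partial_t\mathcal H=p\Delta w-p\Delta(\Theta-S/\Lambda)+\Xi\Theta'\Delta(\nu S+f)-p\tilde f_1+\Xi\Theta'\tilde f_2\,.
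\end{equation}

We collect some pointwise bounds. For $w\ge0$ we have $P\simeq\min\{w,\ell\}$ and $\int_0^wrp\le C\ell P$. Moreover,
$|g'(\Theta-r)-a|\le Ca(|S|+r)$ for $r\ge0$, by \eqref{g2}. Using \eqref{wneg} when $w<0$, we obtain
\begin{equation}\label{p1}
 |\mathcal H-aP|\le C\ell aP_++C_\ell S^2,\qquad P_-\le C_\ell S^2.
\end{equation}
Next, \eqref{g1}--\eqref{g2} show that $\Xi$ and its partial derivative in $\Theta$ are bounded by $C_\ell$, and that
$g'(Z)^2\le C_\ell C_0^{-2}|p'(w)|$. Therefore,
\begin{gather}
 |p-1|^2+|\Xi\Theta'-a|^2\le C_\ell(P_++S^2)\,,\qquad
 |\nabla p|^2+|\nabla(\Xi\Theta')|^2\le C_\ell\big(|p'||\nabla w|^2+|\nabla S|^2\big)\,,\label{p2}\\
 k^2|\nabla\Phi|^2\le C_\ell\varkappa^2\big(|p'||\nabla w|^2+|\nabla S|^2\big)\,.\label{p3}
\end{gather}
Finally, if $|S|\le\rho$, then $u=\int_0^wg'(S-r)\d r\le Ca\min\{w,1\}$, while in general $u\le g(S)+a$. Thus
\begin{equation}\label{p4}
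 u\le C_\ell aP_++CC_0^{-1}\min\{|S|,S^2\}\,,\qquad|E|\le CC_0^{-1}\min\{|S|,S^2\}\,.
\end{equation}

The quantities to be estimated are
\[
 \cG:=\int_{Q'}\big(|p'||\nabla w|^2\zeta_0+P_+\Gamma\big)\,,\qquad
 \cQ:=\int_{Q'}\Big(|\nabla S|^2+\frac{1+|y|^2}\tau S^2\Big)\zeta_0\,,\qquad\cS:=\int_QS^2\omega\,.
\]
They are finite, because $w$ and $S$ are Lipschitz, vanish at the origin, and $\alpha<1/2$. For the same reason,
$\int\mathcal H\zeta\d x\to0$ as $t\to0$.

We multiply \eqref{Ht} by $\zeta$ and integrate over $Q'$. The term at $t=-1/2$ and the terms containing $\tilde f_1,\tilde f_2$ are bounded by $K\cM^2$,
since $|\mathcal H|+p^2\le C_\ell(1+S^2)$. By \eqref{p1} and Lemma~\ref{lem:zeta},
\[
 \int_{Q'}\big(\mathcal H\partial_t\zeta+p\Delta w\,\zeta\big)
 =\int_{Q'}\big(|p'||\nabla w|^2\zeta+P(a\partial_t\zeta+\Delta\zeta)+(\mathcal H-aP)\partial_t\zeta\big)
 \ge(c-C\ell)\cG-C_\ell\cQ\,.
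\]
We fix $\ell$ so that $C\ell\le c/2$, and no longer display the dependence on it. For the other two terms of \eqref{Ht} we use the identity
\[
 \int b\,\Delta N\,\zeta=b_0\int N\Delta\zeta-\int\nabla b\cdot\nabla N\,\zeta-\int(b-b_0)\nabla N\cdot\nabla\zeta\,,
\]
with $(b,b_0,N)=(p,1,\Theta-S/\Lambda)$ and $(b,b_0,N)=(\Xi\Theta',a,\nu S+f)$. By \eqref{p2}, \eqref{p3}, and Young's inequality,
the last two integrals contribute at most $\eps\cG+C_\eps(\cQ+\varkappa^2\cG)$, for any $\eps>0$. In the first integral, we may replace $\Theta$ by $S$ at the cost of
$C\cQ$, and \eqref{p4} gives $a\int_{Q'}|f\Delta\zeta|\le C\varkappa(\cG+\cQ)$. For small $\varkappa_*$ we arrive at
\begin{equation}\label{entropy}
 c\,\cG+b_*\int_{Q'}S\Delta\zeta\le C\cQ+K\cM^2,\qquad b_*:=a\nu-1+\frac1\Lambda\,.
\end{equation}

\subsection{Estimates on the nutrient}
We test the second equation of \eqref{nsys} by $S\zeta_0$. Note that
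\[
 (\partial_t+\Delta)\zeta_0=\frac{\zeta_0}\tau\Big[\alpha-\Big(1-\frac1\delta\Big)\Big(\frac{|y|^2}4-\frac32\Big)\Big].
\]
If $\delta>1$, the right-hand side is at most $\big(C\mathbf 1_{\{|y|\le C\}}-c(1+|y|^2)\big)\zeta_0/\tau$, and we apply the last assertion of
Lemma~\ref{lem:W}(iv). If $\delta<1$, we have directly $(1+|y|^2)\zeta_0/\tau\le C\omega$. In both cases Young's inequality gives
\[
 \cQ\le Ck^2\int_{Q'}|\nabla\Phi|^2\zeta_0+CD^{1/5}\cS+K\cM^2.
\]
By \eqref{p3}, for small $\varkappa_*$,
\begin{equation}\label{cacc}
 \cQ\le C\varkappa^2\cG+CD^{1/5}\cS+K\cM^2.
\end{equation}
Furthermore, \eqref{split} and the integrability of $m(r)r^\alpha$ give
\begin{equation}\label{data}
 \int_Q|S^0|^2\omega+\Big|\int_{Q'}S^0\Delta\zeta\Big|\le K\cM^2.
\end{equation}
In the rest of the proof, all integrals over $Q\setminus Q'$ are bounded by $K\cM^2$.

\subsection{Conclusion when $\boldsymbol{\delta>1}$}
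By \eqref{p4}, $f^2\le Ck^2a^2P_++C\varkappa^2S^2$. Lemma~\ref{lem:W}(i), Lemma~\ref{lem:zeta}, and \eqref{data} then give
$\cS\le Ck^2D^{-1/4}\cG+C\varkappa^2\cS+K\cM^2$. Since $k^2\le\varkappa^2D^{1/20}$, we deduce from this and \eqref{cacc} that
\begin{equation}\label{fat}
 \cS\le C\varkappa^2D^{-1/5}\cG+K\cM^2,\qquad\cQ\le C\varkappa^2\cG+KD^{1/5}\cM^2.
\end{equation}
We now apply Lemma~\ref{lem:W}(ii) and (iv) to each Gaussian in $\zeta$, and obtain
\[
 \Big|\int_{Q'}S\Delta\zeta\Big|\le C\int_Q|f|\widehat\cK+K\cM^2,\qquad
 \widehat\cK:=\delta^{-9/10}\omega+\delta^{-2}\,\frac{1+|y|^2}\tau\zeta_0\le CD^{17/20}\Gamma\,.
\]
As $|f|\le CkaP_++C\varkappa S^2$ and $kD^{-3/20}\le C\varkappa$, the right-hand side is at most
$C\varkappa(\cG+\cS+\cQ)+K\cM^2$. Since $|b_*|\le C$, inequalities \eqref{entropy} and \eqref{fat} yield $\cG\le KD^{1/5}\cM^2$ for small $\varkappa_*$.
Hence $\cS\le K\cM^2$. Finally, $|\Phi|\le C(aP_++|S|)$, so that
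\[
 \int_Q\Phi^2\omega\le CD^{-1/4}\cG+C\cS+K\cM^2\le K\cM^2.
\]
Since $L\le CC_0$ and $\tau^{-1-\alpha}G_{3\tau/4}\le C\omega$, this proves \eqref{key}.

\subsection{Conclusion when $\boldsymbol{\delta<1}$}
Now $\zeta=\zeta_0$, $D\simeq1$, and $k\le C\varkappa$. Moreover, $a\ge0.95/0.99$, so that $b_*\ge1/4$. Put
\[
 \cU:=\int_Qu\,\cK_\delta\,,\qquad\cS':=\int_QS^2\cK_\delta\,,
\]
which are again finite. From $0\le u\le C(1+|S|)$ we get $u^2\le C(u+S^2)$, hence $f^2\le Ck^2(u+S^2)$.
Lemma~\ref{lem:W}(iii) and \eqref{split} give $\cS'\le Ck^2(\cU+\cS')+K\cM^2$, and therefore
\begin{equation}\label{thin}
 \cS\le C\cS'\le Ck^2\cU+K\cM^2.
\end{equation}
We now use the signs of $u$ and $\cL_\delta$. On $\{|x|\le C\sqrt\tau\}$ we have $\tau^{-5/2-\alpha}\le C\min\{\Gamma,\omega\}$.
Thus Lemma~\ref{lem:W}(ii)--(iii), \eqref{p4}, and \eqref{data} imply
\[
 \int_{Q'}S\Delta\zeta\ge k\Lambda\int_Q(u-E)\cL_\delta-K\cM^2\ge ck\,\cU-Ck(\cG+\cS')-K\cM^2.
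\]
Inserting this in \eqref{entropy}, and using \eqref{cacc} and \eqref{thin}, we find
\[
 c\,\cG+ck\,\cU\le C\varkappa\,\cG+Ck^2\cU+K\cM^2.
\]
For small $\varkappa_*$ it follows that $\cU+\cS'\le K\cM^2$. Since $\Phi^2\le C(u+S^2)$ and $\omega\le C\cK_\delta$, we obtain \eqref{key}.
The proof of Proposition~\ref{prop:key} is complete, and $\varkappa_*$ is fixed from now on. \qed

\section{Separation from the pure phases}\label{sec:sep}

\subsection{A Riemann invariant}
For $\Lambda\in\{2,3\}$, define $B$ on $[q_1,1)$ by
\[
 B(q_1)=\beta(q_1)/\Lambda\,,\qquad B'=\tfrac12\Big(\beta'-1+\sqrt{(\beta'-1)^2+4k}\Big).
\]
Then $\beta'=B'+1-k/B'$. On $[q_1,1)$ we have $\beta'>k$, $\beta'\ge3$, and $\beta''\ge0$. It follows that
\[
 k<B'<\beta'\,,\qquad B''\ge0\,,\qquad B'-\beta'/\Lambda\ge\tfrac12\,.
\]
For a smooth solution of \eqref{sys}, set $\Psi=z/\Lambda-s$ and $X=B(\ph)-s$. Then
\begin{equation}\label{XPsi}
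 \Psi\le X-\tfrac12(\ph-q_1)\ \text{ on }\{\ph\ge q_1\}\,,\qquad\Psi=X\ \text{ on }\{\ph=q_1\}\,.
\end{equation}
Substituting $s=B(\ph)-X$ in \eqref{sys}, we see that the coefficient of $\Delta\ph$ in the equation for $X$ is
$B'(\beta'-B')-B'+k=0$. Hence, on $\{\ph>q_1\}$,
\begin{equation}\label{Xeq}
 \partial_tX-(1+B')\Delta X=-B''\Big(1-\frac k{B'}\Big)|\nabla\ph|^2+B'f_1-f_2\le B'f_1-f_2\,.
\end{equation}

\subsection{The uniform bound}
By a \emph{smooth solution} on $[0,T]$ we mean a solution of \eqref{eq1}--\eqref{eq3} in $C^\infty(\Omega\times[0,T])$ with $\max|\ph|<1$.

\begin{prop}\label{prop:sep}
For every smooth solution, the function $M(t):=1+\norm{z(t)}_\infty+\norm{s(t)}_\infty$ satisfies $M(t)\le Ke^{Kt}M(0)$, where $K$
depends only on the structural data.
\end{prop}

\begin{proof}
Consider an interval $[t_1,t_2]$ of length at most $\vartheta\le1$, and let $N=\max_{[t_1,t_2]}M$. By \eqref{lot},
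$|B'f_1|+|f_2|<K_1N$ on $\{\ph\ge q_1\}$. Replace $s$ by $\tilde s=s+K_1N(t-t_1)$. This adds $K_1N$ to $f_2$, so the corresponding
function $\tilde X$ is a strict subsolution on $\{\ph>q_1\}$ by \eqref{Xeq}.

Let $\Psi^*$ be the maximum of $z/\Lambda-\tilde s$ on $\Omega\times[t_1,t_2]$, attained at $(x_*,t_*)$. If $t_*=t_1$, then $\Psi^*\le M(t_1)$.
If $\ph(x_*,t_*)>q_1$, then by \eqref{XPsi} the maximum of $\tilde X$ on $\{\ph\ge q_1\}$ exceeds $\Psi^*$ and is not attained where $\ph=q_1$.
It is therefore attained at time $t_1$, and again $\Psi^*\le M(t_1)$, because $B\le\beta$.

In the remaining case, we rescale $\R^3\times[t_1,t_*]$ parabolically onto $\overline Q$, sending $(x_*,t_*)$ to the origin.
The forcing terms are then bounded by $K\vartheta N$, and Proposition~\ref{prop:key} applies with $\cM\le KN$.
Let $e(\tau)=\av{(\ph-\ph_*)^2}_{3\tau/4}^{1/2}\le2$. By the Cauchy--Schwarz inequality,
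$|\int(\ph-\ph_*)\Delta G_\tau\d x|\le Ce(\tau)/\tau$. Duhamel's formula for $\tilde s$ thus gives
\[
 |\tilde s_*|\le M(t_1)+K\vartheta N+K\int_0^1e(\tau)\frac{\d\tau}\tau\,.
\]
We split the integral at $\tau_0=N^{-2/\alpha}$. By \eqref{key}, it is at most $2\ln(1/\tau_0)+KN\tau_0^{\alpha/2}\le K(1+\ln N)$.
Since $\Psi^*\le\beta(q_1)+|\tilde s_*|$, in all cases we obtain
\[
 z/\Lambda-s\le K\big(M(t_1)+\vartheta N+\ln N\big)\qquad\text{in }\Omega\times[t_1,t_2]\,.
\]
The form of \eqref{sys} and the bounds \eqref{lot} are invariant under $(\ph,s)\mapsto(-\ph,-s)$. Hence the same bound holds for $|z/\Lambda-s|$.
Using both $\Lambda=2$ and $\Lambda=3$, we get $N\le K(M(t_1)+\vartheta N+\ln N)$. For $\vartheta=1/(2K)$ this gives $N\le K'M(t_1)$, and we conclude by iteration.
\end{proof}

\section{Liouville property and further regularity}\label{sec:reg}

With $U=(\ph,s/\sqrt k)$, the system \eqref{principal} takes the form
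\begin{equation}\label{sym}
 \partial_tU=\operatorname{div}(A(U)\nabla U)\,,\qquad
 A(U)=\begin{pmatrix}\beta'(\ph)&-\sqrt k\\-\sqrt k&1\end{pmatrix}.
\end{equation}
The matrix is smooth and uniformly positive definite as long as $\ph$ stays in a compact subset of $(-1,1)$.
Let $\cC_R=B_R\times(-R^2,0)$, and let $\mathrm{Exc}(R)=\inf_{U_0\in\R^2}|\cC_R|^{-1}\int_{\cC_R}|U-U_0|^2$.
We use two classical results.

\begin{itemize}
\item \emph{Excess decay} \cite{GS}. If $A$ is bounded, uniformly continuous, and uniformly positive definite, there are $\eps_1,\gamma,K>0$ with the following property.
Every weak solution of \eqref{sym} in $\cC_R$ with $\mathrm{Exc}(R)\le\eps_1$ satisfies $\mathrm{Exc}(r)\le K(r/R)^\gamma$ for $r\le R$.
\item \emph{Weak Harnack inequality} of Krylov and Safonov \cite[Ch.~VII]{Li}. Let $Y\ge0$ satisfy $\partial_tY\ge b\Delta Y$ in $\cC_{2R}$, with $b$ between two positive constants,
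and let $\vartheta\in(0,1)$. Then, for some $p_0>0$, the $L^{p_0}$-average of $Y$ over $B_R\times(-R^2,-\vartheta R^2)$ is at most
$K_\vartheta\inf_{\cC_{\sqrt\vartheta R/2}}Y$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm3}}
By the excess decay, it suffices to show that $\liminf_{R\to\infty}\mathrm{Exc}(R)=0$.
Take $\Lambda=2$, and let $\Psi^*=\sup\Psi$ and $X^*=\sup_{\{\ph\ge q_1\}}X$. We distinguish two cases.

\emph{Case $X^*>\Psi^*$.} By \eqref{XPsi} and \eqref{Xeq}, the function $Y=(X-\Psi^*)_+^3\mathbf 1_{\{\ph>q_1\}}$ is a bounded classical subsolution
of a uniformly parabolic equation $\partial_tY=b\Delta Y$. We apply the weak Harnack inequality to $\sup Y-Y$, whose infimum is zero.
It shows that $Y(Rx,R^2t)\to\sup Y>0$ locally in measure as $R\to\infty$.

By the Caccioppoli inequality for \eqref{sym} and the Aubin--Lions lemma, $U(Rx,R^2t)$ converges in $L^2_{\rm loc}(\R^3\times(-\infty,0])$
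along a sequence $R\to\infty$. The limit is a bounded weak solution with $\ph\ge q_1$ and $s=B(\ph)-X^*$. Hence it satisfies
$\partial_t\ph=\Delta(\beta-B)(\ph)$, where $(\beta-B)'=1-k/B'$ lies between two positive constants.
Bounded ancient solutions of such a scalar equation are constant \cite{Mo}. Thus $\mathrm{Exc}(R)\to0$ along the sequence.

\emph{Case $X^*\le\Psi^*$.} By \eqref{XPsi}, $\Psi\le\Psi^*-c$ on $\{\ph\ge q_2\}$. Let $\eps>0$ be small, and let $R$ be so large that
$\Psi>\Psi^*-\eps$ at some point of $\cC_{R/2}$. Let $b(x,t)=\eps\psi(x/R,t/R^2)$, where $\psi$ is smooth, $0\le\psi\le1$, $\psi=0$ on $\cC_{1/2}$, and
$\psi=1$ outside $\overline{\cC_1}$. Then $\Psi-b$ attains its global maximum at a point $(x_*,t_*)\in\overline{\cC_R}$, and $\ph(x_*,t_*)\le q_2$.

The pair $(\ph,s+b)$ solves \eqref{sys} with $|f_1|+|f_2|\le K\eps/R^2$. We rescale around $(x_*,t_*)$ by the length $R/\sqrt\eps$ and apply
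Proposition~\ref{prop:key}, with $\cM$ bounded independently of $\eps$ and $R$. Let $r=\eps^{1/4}$ and $\vartheta\in(0,1)$. For $|x|\le r$ and
$\vartheta r^2\le\tau\le r^2$, the weight in \eqref{key} is at least $c_\vartheta r^{-5-2\alpha}$. Hence the excess of the rescaled pair on $\cC_r$ is at most
$K_\vartheta r^{2\alpha}+K\vartheta$. In the original variables this cylinder has radius $R'=R\eps^{-1/4}$, and it differs from $\cC_{R'}$ by a fraction $O(\eps^{1/4})$
of its volume. Since $0\le b\le\eps$,
\[
 \mathrm{Exc}(R')\le K_\vartheta\eps^{\alpha/2}+K\vartheta+K\eps^{1/4}.
\]
Letting $R\to\infty$, then $\eps\to0$, and finally $\vartheta\to0$ completes the proof. \qed

\subsection{Estimates on the derivatives}

\begin{prop}\label{prop:grad}
Let $0<t_0<T$ and $M_0\ge1$. Every derivative of a smooth solution on $[0,T']$, with $t_0\le T'\le T$ and $M(0)\le M_0$, is bounded on
$\Omega\times[t_0,T']$ by a constant depending on the solution only through $t_0$, $T$, and $M_0$.
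\end{prop}

\begin{proof}
By Proposition~\ref{prop:sep} and \eqref{lot}, the values of $U$ lie in a fixed compact subset of $(-1,1)\times\R$, and $f_1,f_2$ are uniformly bounded.
We claim that $\sqrt t\,|\nabla U|$ is uniformly bounded. Otherwise there are solutions $U_j$ for which this quantity has a maximum,
attained at $(x_j,t_j)$, that tends to infinity. Let $r_j=|\nabla U_j(x_j,t_j)|^{-1}$ and
\[
 \hat U_j(x,t)=U_j(x_j+r_jx,\,t_j+r_j^2t)\,,\qquad-t_j/(2r_j^2)\le t\le0\,.
\]
Then $r_j\to0$, $t_j/r_j^2\to\infty$, $|\nabla\hat U_j|\le\sqrt2$, and $|\nabla\hat U_j(0,0)|=1$. Moreover, $\hat U_j$ solves \eqref{sym} with a forcing term of order $r_j^2$.
The gradient bound and the equation give a uniform H\"older bound in time. Schauder estimates for parabolic systems in divergence form
then give uniform H\"older bounds on $\nabla\hat U_j$. A subsequence converges, together with its gradient, to a non-constant bounded
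ancient solution of \eqref{principal} with $\sup|\ph|<1$. By Schauder estimates again, all its derivatives are bounded. This contradicts Theorem~\ref{thm3}.

Higher derivatives are now estimated by the usual Schauder bootstrap, since convolution with $J$ or $\Delta J$ is bounded on H\"older spaces.
\end{proof}

\section{Existence and uniqueness of solutions}\label{sec:ex}

\subsection{The approximation}
Since $k<C_0$, the system is parabolic, and the non-local terms are of lower order. By the local theory of quasilinear systems \cite{Am},
smooth data with $\norm{\ph_0}_\infty<1$ generate a smooth solution. It can be continued as long as $U$ stays bounded in $W^{1,\infty}(\Omega)$ and $\ph$
stays away from $\pm1$. By Propositions~\ref{prop:sep} and~\ref{prop:grad}, this solution is global.

Given data as in Theorem~\ref{thm2}, we mollify them and multiply $\ph_0$ by $1-1/j$. This produces a sequence of global smooth solutions.

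\subsection{Uniform estimates}
We omit the index $j$. The constants now also depend on $T$, $(\ph_0)_\Omega$, and $\norm{\sigma_0}_H$.
Let $n=s-k\ph$, let $\hat\beta$ be a primitive of $\beta$, which is bounded on $(-1,1)$, and set
\[
 \mathcal E=\int_\Omega\Big(\hat\beta(\ph)-\ph s+\frac{s^2}{2k}\Big).
\]
We test \eqref{sys} by $\mu$ and $n/k$. Using \eqref{lot} and $|z|(1-\ph^2)\le K$, we obtain
\[
 \frac{\mathrm d}{\mathrm dt}\mathcal E+\norm{\nabla\mu}_H^2+\frac1k\norm{\nabla n}_H^2
 =\int_\Omega\Big(f_1\mu+\frac1kf_2n\Big)\le\frac12\norm{\nabla\mu}_H^2+K(1+\norm s_H^2)\,.
\]
Thus $s$ is bounded in $L^\infty(0,T;H)$, and $\nabla\mu,\nabla n$ are bounded in $L^2(0,T;H)$. As $\nabla(\mu+n)=(\beta'-k)\nabla\ph$,
it follows that $\ph$ and $\sigma$ are bounded in $L^2(0,T;V)$, and by comparison in $H^1(0,T;V^*)$.

Next, we test \eqref{sys} by $\partial_t\mu=\beta'\partial_t\ph-\partial_ts$ and by $\partial_tn/k$. This gives
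\[
 \frac12\frac{\mathrm d}{\mathrm dt}\Big(\norm{\nabla\mu}_H^2+\frac1k\norm{\nabla n}_H^2\Big)
 +\int_\Omega\Big(\beta'|\partial_t\ph|^2-2\partial_t\ph\,\partial_ts+\frac1k|\partial_ts|^2\Big)
 =\int_\Omega\Big(f_1\partial_t\mu+\frac1kf_2\partial_tn\Big).
\]
The quadratic form is coercive because $k<C_0$, and $|\beta'f_1|\le K(1+|s|)$. Multiplying by $t$ and comparing terms in \eqref{sys}, we get
\begin{equation}\label{H2}
 \int_0^Tt\big(\norm{\Delta\mu}_H^2+\norm{\Delta n}_H^2\big)\d t\le K\,.
\end{equation}

Finally, $|\frac{\mathrm d}{\mathrm dt}\ph_\Omega|\le K$, so $|\ph_\Omega|\le(1+|(\ph_0)_\Omega|)/2$ on a fixed interval $[0,t']$.
On this interval, the elementary inequality $|\beta(r)|\le K\beta(r)(r-\ph_\Omega)+K$ of \cite{MZ} gives
\begin{equation}\label{mean}
 \norm z_{L^1(\Omega)}\le K\int_\Omega(\mu+s)(\ph-\ph_\Omega)+K\le K(1+\norm{\nabla\mu}_H)\,.
\end{equation}
Hence $\mu$ is bounded in $L^2(0,t';V)$.

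\subsection{Passage to the limit}
Let $0<t_0\le t'$. By \eqref{H2} and \eqref{mean}, for each approximating solution there is a time $t_1\in(t_0/4,t_0/2)$ at which $\mu$ and $n$ are bounded in
$H^2(\Omega)\subset L^\infty(\Omega)$, uniformly in $j$. Since $z=\mu+n+k\ph$ and $s=n+k\ph$, also $M(t_1)$ is uniformly bounded.
Propositions~\ref{prop:sep} and~\ref{prop:grad}, applied from time $t_1$, give uniform separation and uniform bounds on all derivatives on $[t_0,T]$.

A subsequence therefore converges in $C^\infty_{\rm loc}(\Omega\times(0,\infty))$ and weakly in the energy spaces. The limit is a weak solution with the properties stated in
Theorem~\ref{thm2}. For data as in Theorem~\ref{thm1}, the values $M(0)$ are uniformly bounded, and Proposition~\ref{prop:sep} gives the stated estimate.

\subsection{Uniqueness}
Let $(\ph_1,\sigma_1)$ be the solution just constructed for data as in Theorem~\ref{thm1}, and let $(\ph_2,\sigma_2)$ be any weak solution on $[0,T]$ with the same data.
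Write $\ph$, $\sigma$, and $z$ for the differences. Since $\ph_1$ is separated from $\pm1$,
\[
 z\ph\ge C_0\ph^2,\qquad|z|\le K(|\ph|+z\ph)\,.
\]
Since $\sigma_1$ is bounded, the differences of the reaction terms are bounded by $K(|\ph|+|\sigma|)$. We test the difference of \eqref{eq1} by $\cR^{-1}\ph$ and
that of \eqref{eq3} by $(\chi/\eta)\cR^{-1}\sigma$. Using $\norm{J*\ph}_V\le K\norm\ph_H$, we find
\begin{multline*}
 \frac12\frac{\mathrm d}{\mathrm dt}\Big(\norm\ph_*^2+\frac\chi\eta\norm\sigma_*^2\Big)
 +\int_\Omega\Big(z\ph-2\chi\ph\sigma+\frac\chi\eta\sigma^2\Big)\\
 \le K(\norm\ph_H+\norm\sigma_H)(\norm\ph_*+\norm\sigma_*)+K\norm{\cR^{-1}\ph}_\infty\int_\Omega z\ph\,.
\end{multline*}
As $\chi\eta<C_0$, the integrand on the left controls $z\ph+\ph^2+\sigma^2$. Moreover, $\norm{\cR^{-1}\ph}_\infty\le K\norm\ph_H$ and $\ph\in C^0([0,T];H)$.
The last term can therefore be absorbed on a right neighborhood of any time at which $\ph=\sigma=0$. By Gronwall's lemma the difference vanishes
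on that neighborhood, and by continuity on all of $[0,T]$. This completes the proof of Theorem~\ref{thm1}. \qed

\section*{Conclusions}
Under condition \eqref{small}, the non-local tumor model with logarithmic potential, chemotaxis, and active transport needs no relaxation:
in three dimensions, data of any size give global solutions that are smooth and separated at positive times.
Three questions are not settled here. The first is regularity in the remaining part of the parabolic range $\chi\eta<C_0$. The second is the extension to
bounded domains with no-flux conditions. The third is uniqueness for the rough data of Theorem~\ref{thm2}.

\end{document}
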